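\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title[Simple modules in quasi-isolated blocks]{A short proof of Hollenbach's bounds on the number of simple modules in quasi-isolated blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hollenbach bounded the number of simple modules in the quasi-isolated blocks of the finite groups of exceptional Lie type at bad primes. We give a short proof of these bounds. It rests on one induction over Levi subgroups, in which a central $\ell$-subgroup is factored out at each step, and it needs neither the classification of blocks nor computer calculations.
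\end{abstract}

\maketitle

\section{Introduction}
\noindent
Consider an exceptional algebraic group $G$, simple and simply connected, together with the Frobenius endomorphism $F$ of an $\mathbb{F}_q$-structure. Fix a prime $\ell\nmid q$. Each semisimple $\ell'$-element $s$ of the dual group $G^{*F}$ labels a Lusztig series $\E(G^F,s)$ and a union of $\ell$-blocks $\E_\ell(G^F,s)$. We are interested in the number $l_s$ of simple modules in these blocks.

For good primes, the basic set theorem of Geck--Hiss \cite{GH} and Geck \cite{Geck} gives $l_s=|\E(G^F,s)|$. This equality can fail for bad primes. For the unipotent blocks of the adjoint groups in good characteristic the correct number is known, see \cite{GH2,Chaneb}, and Roth \cite{Roth} has shown that the decomposition matrix is unitriangular. For all quasi-isolated $s$ and simply connected $G$, Hollenbach \cite[Theorem 1.1]{Hol} gave the upper bounds in the following theorem. Our aim is a simpler proof of them.

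\begin{thm}\label{main}
With $G$ and $F$ as above, assume that $\ell\nmid q$ is bad for $G$ and that the semisimple $\ell'$-element $s\in G^{*F}$ is quasi-isolated.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G=E_6$, $\ell=3$ and $C_{G^*}(s)=A_5\times A_1$, then $l_s\leq 3\,|\E(G^F,s)|$.
\item If $G=E_7$, $\ell=2$ and $C_{G^*}(s)=A_5\times A_2$, then $l_s\leq 2\,|\E(G^F,s)|$.
\item In all other cases
\[
l_s\leq |\E(G^F,s)|+\sum_{t\in\mathcal{T}}|\E(G^F,st)|.
\]
Here $\mathcal{T}$ is a set of representatives for the conjugacy classes of $\ell$-elements $t\neq1$ of $C_{G^*}(s)^F$ with the following two properties:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $st$ is quasi-isolated in $G^*$;
\item $C_{G^*}(st)^F\neq C^\circ_{G^*}(st)^F$, or $C^\circ_{G^*}(st)$ has a component not of type $A$.
\end{enumerate}
More precisely, the restrictions to the $\ell$-regular elements of the characters counted on the right span the same $\Q$-space as the Brauer characters of $\E_\ell(G^F,s)$.
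\end{enumerate}
\end{thm}

\noindent
The last assertion gives a bound for each block.

\begin{cor}\label{blocks}
In case \textup{(c)}, let $B$ be a block in $\E_\ell(G^F,s)$, and let $c(B)$ be the number of its characters that lie in $\E(G^F,s)\cup\bigcup_{t\in\mathcal{T}}\E(G^F,st)$. Then $B$, and any block of $G^F/Z(G^F)$ dominated by $B$, has at most $c(B)$ simple modules.
\end{cor}

\noindent
In \cite{Hol} such bounds are compared with the tables of blocks in order to test the Malle--Robinson conjecture. We do not revisit that application.

We keep two devices from earlier work. The first is to pass to a Levi subgroup and twist by a linear character, as in the proof of \cite[Theorem 3.1]{GH}. The second is to use that characters are uniform when the centraliser has type $A$, as in \cite[Theorem 2.5]{Hol}. The factors $3$ and $2$ in (a) and (b) come from diagonal automorphisms, as they do in \cite[Sections 4 and 5]{Hol}.

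Hollenbach examines the series $\E(G^F,st)$ for every $\ell$-element $t$, one group and one prime at a time. Our point is that most $t$ need not be examined. A central $\ell$-subgroup acts trivially on all simple modules. Hence, each time we pass to a Levi subgroup $M$ of $G^*$, we may assume that $t\in[M,M]$ (Proposition \ref{descent}). For the few elements that remain, the longest element of the Weyl group shows that quasi-isolation in $M$ implies quasi-isolation in $G^*$. This also covers centralisers to which the two devices alone do not apply, such as $C_2\times A_1$ in a Levi subgroup $C_3$, or $D_4\times A_1^2$ in a Levi subgroup $D_6$. The second of these is noted as an obstacle in the proof of \cite[Theorem 5.5]{Hol}.

\section{Main tools}
\noindent
Until Notation \ref{notation}, $G$ is any connected reductive group over $\mathbb{F}_q$ with Frobenius endomorphism $F$, and $\ell\nmid q$ is any prime. We write $H=G^*$ and fix a semisimple $\ell'$-element $s\in H^F$. A connected reductive group is \textbf{of type $A$} if all its simple components are; this includes tori.

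For a class function $f$, let $f^\circ$ agree with $f$ on $\ell$-regular elements and vanish elsewhere. All Lusztig series are rational series, and $\hE(G^F,x)=\{\chi^\circ\mid\chi\in\E(G^F,x)\}$. We use the following standard results. In them, $L\subseteq G$ and $M\subseteq H$ are $F$-stable Levi subgroups in duality, and $R_L^G$ is Lusztig induction for any choice of parabolic subgroup.

\begin{enumerate}[label=(L\arabic*)]
\item The union $\E_\ell(G^F,s)$ of the series $\E(G^F,st)$, for $\ell$-elements $t\in C_H(s)^F$, is a union of $\ell$-blocks \cite[Th\'eor\`eme 2.2]{BM}.
\item For semisimple $x\in M^F$, the map $R_L^G$ sends $\E(L^F,x)$ into $\mathbb{Z}\E(G^F,x)$. If $C_H(x)\subseteq M$, it is, up to sign, a bijection $\E(L^F,x)\to\E(G^F,x)$ \cite[Proposition 3.3.20, Theorem 3.3.22]{GM}.
\item We have $R_L^G(f)^\circ=R_L^G(f^\circ)$ for all class functions $f$ on $L^F$ \cite[Proposition 12.6]{DM}.
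\item There is a homomorphism $c\mapsto\hat c$ from $Z(H)^F$ to the linear characters of $G^F$ with $\hat c\cdot\E(G^F,x)=\E(G^F,xc)$ \cite[Proposition 13.30]{DM}. In particular, $\hE(G^F,st)=\hE(G^F,s)$ for every $\ell$-element $t\in Z(H)^F$.
\end{enumerate}

\noindent
Let $V_s(G)$ be the $\Q$-span of the irreducible Brauer characters in $\E_\ell(G^F,s)$. It has dimension $l_s$ and is also spanned by the $\chi^\circ$ with $\chi\in\E_\ell(G^F,s)$. Our first lemma discards most of these generators.

\begin{lem}\label{derived}
The space $V_s(G)$ is spanned by the sets $\hE(G^F,st)$, where $t$ runs over the $\ell$-elements of $C_H(s)^F$ that lie in $[H,H]$.
\end{lem}

\begin{proof}
The Sylow $\ell$-subgroup $Q$ of $Z^\circ(G)^F$ is normal in $G^F$, so every irreducible Brauer character $\varphi$ of $G^F$ is inflated from $G^F/Q$. Hence $\varphi$ is an integral combination of functions $\chi^\circ$ with $\chi\in\operatorname{Irr}(G^F)$ trivial on $Q$ (see \cite[Chapter 2]{Navarro}). We may drop the terms outside the block of $\varphi$.

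It remains to show that $t\in[H,H]$ if some $\chi\in\E(G^F,st)$ is trivial on $Q$. Such a $\chi$ occurs in some $R_T^G(\theta)$ with $(T,\theta)$ dual to a pair $(T^*,st)$, and then $Z(G)^F$ acts in $\chi$ through $\theta$ \cite[Proposition 2.2.20]{GM}. The inclusion $Z^\circ(G)\to T$ is dual to the projection $T^*\to H/[H,H]$. So under the isomorphism $\operatorname{Irr}(Z^\circ(G)^F)\cong(H/[H,H])^F$, the restriction of $\theta$ corresponds to the image of $st$. This restriction has order prime to $\ell$, and therefore the image of $t$ is trivial.
\end{proof}

\noindent
Fix a regular embedding $G\subseteq\tilde G$ into a group with connected centre. The group $\tilde G^F$ stabilises each Lusztig series of $G^F$; see \cite[Chapter 15]{CE}.

\begin{lem}\label{uniform}
Let $x\in H^F$ be semisimple with $C_H^\circ(x)$ of type $A$, and let $\chi\in\E(G^F,x)$. Then the sum of the $\tilde G^F$-orbit of $\chi$ is a $\Q$-linear combination of characters $R_T^G(\theta)$ with $(T,\theta)$ dual to a pair $(T^*,x)$. If $C_H(x)^F=C_H^\circ(x)^F$, this sum is $\chi$ itself.
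\end{lem}

\begin{proof}
The character $\chi$ lies below some $\tilde\chi\in\E(\tilde G^F,\tilde x)$, where $\tilde x$ is a preimage of $x$. The centraliser of $\tilde x$ is connected of type $A$, so its unipotent characters are $\Q$-linear combinations of Deligne--Lusztig characters. Jordan decomposition \cite[Theorem 4.23]{Lu84} matches Deligne--Lusztig characters up to sign. Hence $\tilde\chi$ is a $\Q$-linear combination of the Deligne--Lusztig characters attached to $\tilde x$. These restrict to the ones attached to $x$, and $\tilde\chi$ restricts to a positive multiple of the orbit sum of $\chi$. Finally, the length of the orbit divides $|C_H(x)^F:C_H^\circ(x)^F|$ by \cite[Proposition 5.1]{Lu88}.
\end{proof}

We call a semisimple element $x$ of a connected reductive group $M$ \textbf{quasi-isolated} in $M$ if no proper Levi subgroup of $M$ contains $C_M(x)$, and \textbf{isolated} in $M$ if none contains $C^\circ_M(x)$.

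For semisimple $x\in H$, put $S_x=Z^\circ(C_H(x))$. This group lies in every maximal torus containing $x$, so $C_H(S_x)$ is a Levi subgroup containing $C_H(x)$. It is the smallest one, because any other such Levi subgroup $M$ satisfies $Z^\circ(M)\subseteq S_x$. It is $F$-stable if $x$ is.

\begin{definition}
A \textbf{critical pair} for $s$ in $H$ consists of an $F$-stable Levi subgroup $M\subseteq H$ containing $s$, possibly $H$ itself, and an $\ell$-element $t\in C_M(s)^F$ such that
\begin{enumerate}[label=(C\arabic*),start=0]
\item $t\in[M,M]$ and $t\notin Z(M)$;
\item $st$ is quasi-isolated in $M$;
\item $C_M(st)^F\neq C_M^\circ(st)^F$, or $C_M^\circ(st)$ is not of type $A$.
\end{enumerate}
\end{definition}

\begin{prop}\label{descent}
The space $V_s(G)$ is spanned by $\hE(G^F,s)$ and the sets $\hE(G^F,st)$, where $(M,t)$ runs over the critical pairs for $s$ in $H$.
\end{prop}

\begin{proof}
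Let $U(G)$ be the span of these sets. We use induction on $\dim G$. Let $L$ be a proper $F$-stable Levi subgroup of $G$ whose dual $L^*\subseteq H$ contains $s$. Critical pairs in $L^*$ are critical pairs in $H$, so (L2) and (L3) give
\begin{equation}\label{induced}
R_L^G(V_s(L))=R_L^G(U(L))\subseteq U(G).\tag{$*$}
\end{equation}
By Lemma \ref{derived} it suffices to show that $\chi^\circ\in U(G)$ for $\chi\in\E(G^F,st)$ with $t\in[H,H]$. If $t\in Z(H)$, this follows from (L4). Otherwise $G$ is not a torus and $(H,t)$ satisfies (C0).

If (C1) fails, then $\chi=\pm R_L^G(\psi)$ by (L2), where $L$ is dual to the proper Levi subgroup $C_H(S_{st})$ and $\psi\in\E(L^F,st)$. If (C2) fails, then by Lemma \ref{uniform} the character $\chi$ is a $\Q$-linear combination of characters $R_L^G(\psi)$ with $L$ a torus and $\psi\in\E(L^F,st)$. In both cases $\chi^\circ\in U(G)$ by (L3) and \eqref{induced}. If neither condition fails, then $(H,t)$ is a critical pair.
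\end{proof}

\noindent
It remains to pass from quasi-isolation in $M$ to quasi-isolation in $H$. This is a question about algebraic groups, in which $F$ plays no role. An element is \textbf{real} in a group if it is conjugate there to its inverse.

\begin{lem}\label{invert}
Assume that $H$ is semisimple, and let $t$ be quasi-isolated in a Levi subgroup $M$ of $H$. Suppose that some $n\in H$ acts on $Z^\circ(M)$ by inversion and that $ntn^{-1}$ is $M$-conjugate to $t$. Then $t$ is quasi-isolated in $H$. Such an $n$ exists if the Weyl group of $H$ contains $-1$ and $t$ is real in $M$.
\end{lem}

\begin{proof}
After multiplying $n$ by an element of $M$ we may assume that $n\in C_H(t)$. The torus $S_t$ lies in $M$, and $C_M(S_t)$ is a Levi subgroup of $M$ containing $C_M(t)$. Hence $S_t\subseteq Z^\circ(M)$. Now $n$ both centralises and inverts $S_t$, so $S_t=1$ and $t$ is quasi-isolated in $H$. For the last claim, take an element $n$ that inverts a maximal torus of $M$ containing $t$.
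\end{proof}

\noindent
We have two sources of real elements.
\begin{enumerate}[label=(R\arabic*)]
\item If the Weyl group contains $-1$, all semisimple elements are real. This applies to the types $A_1$, $B_m$, $C_m$, $D_{2m}$, $F_4$, $E_7$ and $E_8$.
\item In odd characteristic, a semisimple element of $\Spin_{2m}$ is real if its image in $\SO_{2m}$ has the eigenvalue $1$. Indeed, the image fixes an anisotropic vector, so the element lies in a subgroup $\Spin_{2m-1}$, to which (R1) applies.
\end{enumerate}

We also need the description of isolated elements, which goes back to Borel and de Siebenthal; see \cite{Bonnafe}. The \textbf{mark} of a node in an extended Dynkin diagram is its coefficient in the highest root, or $1$ for the added node.
\begin{enumerate}[label=(I)]
\item Every isolated element of an adjoint simple group is attached to a node of the extended diagram. The order of the element is the mark of this node, and deleting the node gives the diagram of its connected centraliser.
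\end{enumerate}
For an isolated element of a Levi subgroup $M$, we apply (I) to the simple factors of $M/Z(M)$. In type $A$ all marks are $1$, and in the other classical types they are at most $2$.

\begin{notation}\label{notation}
From here on, $G$, $\ell$ and $s$ are as in Theorem \ref{main}, so $H$ is adjoint. Let $\pi\colon H_{\mathrm{sc}}\to H$ be the simply connected covering, let $z$ generate its kernel, and let $r$ be the order of $z$. Thus $r$ divides $3$ in type $E_6$, divides $2$ in type $E_7$, and is $1$ otherwise. Given a Levi subgroup $M$ of $H$, let $K$ be the derived subgroup of $\pi^{-1}(M)$. Then $\pi(K)=[M,M]$, and $K$ is a direct product of simply connected simple groups \cite[Proposition 12.14]{MT}.
\end{notation}

\begin{lem}\label{components}
Let $x=\pi(y)\in M$ be semisimple with $C_M(x)$ disconnected. Then $r>1$, the order of $x$ is divisible by $r$, we have $z\in K$, and $y$ is $K$-conjugate to $zy$.
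\end{lem}

\begin{proof}
By Steinberg's theorem \cite[Theorem 14.16]{MT}, the centraliser of $y$ in $\pi^{-1}(M)$ is connected. So $\pi(g)\mapsto gyg^{-1}y^{-1}$ is a homomorphism $C_M(x)\to\langle z\rangle\cap K$ with kernel $C_M^\circ(x)$. The exponent of its image divides the order of $x$. This image is non-trivial, hence equal to $\langle z\rangle$. The last claim follows since $\pi^{-1}(M)$ is the product of $K$ and a central torus.
\end{proof}

\section{The quasi-isolated blocks of $G_2(q)$, $F_4(q)$ and $E_8(q)$}
\noindent
For these groups $r=1$, so $C_M(st)$ is connected for every critical pair. We treat connected centralisers in all five exceptional types at once.

\begin{prop}\label{connected}
If $(M,t)$ is a critical pair for $s$ and $C_M(st)$ is connected, then $st$ is quasi-isolated in $H$.
\end{prop}

\begin{proof}
We may assume that $M\neq H$. By (C1) and (C2), the element $st$ is isolated in $M$ and its centraliser is not of type $A$. So $M$ has a component $X$ not of type $A$, and the Dynkin diagram of $H$ allows only one. By (I), the image of $st$ in $M/Z(M)$ is trivial in the other factors, and its order is the mark of a node of $X$. This mark is divisible by $\ell$, because $t\notin Z(M)$. Deleting a node with mark greater than $1$ gives the following diagrams.
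\[
\begin{array}{|c|l|l|l|}\hline
X&\text{mark }2&\text{mark }3&\text{mark }4\\ \hline\hline
B_2&A_1^2&&\\
B_3&A_1^3,\ A_3&&\\
C_3&C_2A_1&&\\
D_4&A_1^4&&\\
D_5&A_3A_1^2&&\\
D_6&A_3^2,\ D_4A_1^2&&\\
D_7&D_4A_3,\ D_5A_1^2&&\\
E_6&A_5A_1&A_2^3&\\
E_7&A_7,\ D_6A_1&A_5A_2&A_3^2A_1\\ \hline
\end{array}
\]
Entries not of type $A$ occur only for the mark $2$ and $X\in\{C_3,D_6,D_7,E_7\}$. Hence $\ell=2$, $s\in Z(M)$, and $H$ has type $F_4$, $E_7$ or $E_8$. In each case the diagram of $H$ leaves no room for a further component, so $[M,M]$ is simple of type $X$.

We claim that $s=1$. As $s$ has odd order and $r\leq2$, it is isolated in $H$ by Lemma \ref{components}. If $s\neq1$, then by (I) its centraliser has type $A_2^2$ in $F_4$, type $A_5A_2$ in $E_7$, or type $A_8$, $E_6A_2$ or $A_4^2$ in $E_8$. None of these has a Levi subgroup of type $X$. But $M$ is a Levi subgroup of $C_H(s)$, which proves the claim.

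By (C0) we have $t=\pi(y)$ with $y\in K$. If $X\neq D_7$, then $y$ is real in $K$ by (R1). If $X=D_7$, the image of $y$ in $\SO_{14}$ is isolated and non-central. Its eigenvalues are therefore $1$ and $-1$, and both occur. Since $q$ is odd, $y$ is real by (R2). Thus $t$ is real in $M$, and Lemma \ref{invert} applies.
\end{proof}

\section{The quasi-isolated blocks of $E_6(q)$, ${}^2\!E_6(q)$ and $E_7(q)$}
\noindent
We first deal with cases (a) and (b) of Theorem \ref{main}.

\begin{prop}\label{typeA}
If $C_H^\circ(s)$ is of type $A$, then $l_s\leq|Z(G)^F|\cdot|\E(G^F,s)|$.
\end{prop}

\begin{proof}
The group $\tilde G^F/G^FZ(\tilde G)^F\cong H^1(F,Z(G))$ has order $|Z(G)^F|$ and permutes the irreducible Brauer characters in $\E_\ell(G^F,s)$. The number of orbits is the dimension of its fixed space in $V_s(G)$. That space is spanned by the functions $\sigma^\circ$, where $\sigma$ is the orbit sum of a character in one of the series $\E(G^F,st)$.

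Each $C_H^\circ(st)$ is the connected centraliser of $t$ in $C_H^\circ(s)$, and so is of type $A$. By Lemma \ref{uniform}, $\sigma$ is a combination of characters $R_T^G(\theta)$ with $\theta$ dual to $st$. The $\ell'$-part $\theta'$ of $\theta$ is dual to $s$, and $R_T^G(\theta)^\circ=R_T^G(\theta')^\circ$ by (L3). So the fixed space lies in the span of $\hE(G^F,s)$. Hence there are at most $|\E(G^F,s)|$ orbits, each of length at most $|Z(G)^F|$.
\end{proof}

\noindent
Only the critical pairs with disconnected centraliser are left.

\begin{prop}\label{disconnected}
Suppose that we are in case \textup{(c)} of Theorem \ref{main}. If $(M,t)$ is a critical pair for $s$ and $C_M(st)$ is disconnected, then $st$ is quasi-isolated in $H$.
\end{prop}

\begin{proof}
We may assume that $M\neq H$. Choose a maximal torus of $M$ and a base of the root system of $H$ for which $M$ is the standard Levi subgroup of a set $J$ of nodes. We number the nodes as in \cite{Bourbaki}: the nodes $1,3,4,5,\dots$ form a chain, and $2$ is joined to $4$. By Lemma \ref{components} we have $1\neq z\in K$. With $\omega$ a primitive cube root of unity,
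\[
z=\alpha_1^\vee(\omega)\alpha_3^\vee(\omega^2)\alpha_5^\vee(\omega)\alpha_6^\vee(\omega^2)\ \text{ in }E_6,
\qquad
z=\alpha_2^\vee(-1)\alpha_5^\vee(-1)\alpha_7^\vee(-1)\ \text{ in }E_7.
\]
So one of the following holds:
\begin{itemize}
\item $H=E_6$, $r=3$, $J\supseteq\{1,3,5,6\}$, and $K$ is $\SL_3^2$, $\SL_3^2\times\SL_2$ or $\SL_6$;
\item $H=E_7$, $r=2$, $J\supseteq\{2,5,7\}$, and each simple factor of $K$ is $\SL_m$ with $m\in\{2,3,4,6\}$ or has type $D_4$, $D_5$ or $D_6$.
\end{itemize}

\emph{Step 1: we have $\ell=r$ and $s=1$.} Suppose that $\ell\neq r$. Then no mark of a component of $M$ is divisible by $\ell$. The group $C_M(t)$ contains $C_M(st)$ and is connected by Lemma \ref{components}, so $t$ is isolated in $M$. By (I) we get $t\in Z(M)$, contrary to (C0). Hence $\ell=r$. By Lemma \ref{components} again, $s$ is isolated in $H$. If $s\neq1$, then (I) puts us in case (a) or (b) of Theorem \ref{main}, which we have excluded.

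\smallskip
By (C0) we can write $t=\pi(y)$ for an $\ell$-element $y\in K$. Let $y_i$ and $z_i$ be the components of $y$ and $z$ in the simple factors $K_i$ of $K$. By Lemma \ref{components}, $y_i$ is $K_i$-conjugate to $z_iy_i$.

\smallskip
\emph{Step 2: the factors $K_i=\SL_m$.} Here $z_i$ is a scalar of order $1$ or $\ell$. For each coset of $\langle z_i\rangle$, form the sum of the eigenspaces of $y_i$ with eigenvalue in that coset. Any $g\in K$ with $gyg^{-1}\in\langle z\rangle y$ stabilises each of these sums. As $t$ is quasi-isolated in $M$, only one coset occurs. So $y_i$ is scalar if $z_i=1$. If $z_i\neq1$, the $\ell$ eigenvalues have equal multiplicities because $y_i$ is conjugate to $z_iy_i$. Then $y_i$ has characteristic polynomial
\[
(\lambda^\ell-a)^{m/\ell},\qquad\text{where $a$ has $\ell$-power order.}
\]

\emph{Step 3: type $E_6$.} Here $\ell=3$. On a factor $\SL_2$ we have $z_i=1$, so $y_i=1$. On a factor $\SL_3$ or $\SL_6$ we have $z_i\neq1$, and $a^{m/3}=\det y_i=1$ forces $a=1$. This determines the class of $y$ in $K$, and the class is stable under all automorphisms of the algebraic group $K$.

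Let $n$ represent the longest element $w_0$ of the Weyl group. The symmetry $-w_0$ of the diagram fixes the nodes $2$ and $4$, and hence every node outside $J$. So $n$ normalises $M$ and $K$. It also inverts $Z^\circ(M)$, whose cocharacters are spanned by the fundamental coweights of the nodes outside $J$. Now Lemma \ref{invert} applies.

\smallskip
\emph{Step 4: type $E_7$.} Here $\ell=2$ and $q$ is odd. By Lemma \ref{invert} it suffices to show that each $y_i$ is real in $K_i$. For the types $D_4$ and $D_6$ this is (R1).

Let $K_i=\SL_m$. If $z_i=1$, the nodes of $K_i$ lie in $\{1,3\}$, so $m\leq3$ and the scalar $2$-element $y_i$ is $\pm1$. If $z_i\neq1$, then $(-a)^{m/2}=\det y_i=1$ with $m/2\leq3$, so $a=\pm1$. In both cases $y_i$ and $y_i^{-1}$ have the same characteristic polynomial.

Let $K_i=\Spin_{10}$. Its diagram contains the nodes $2$ and $5$, so $z_i$ is the unique central involution. Since $y_i$ is conjugate to $z_iy_i$, the image of $y_i$ in $\SO_{10}$ has disconnected centraliser. This image therefore has the eigenvalue $1$: otherwise its centraliser would be a product of general linear groups and at most one special orthogonal group. So $y_i$ is real by (R2).
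\end{proof}

\section{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) follow from Proposition \ref{typeA}, since $|Z(G)|\leq3$ in type $E_6$ and $|Z(G)|\leq2$ in type $E_7$.

For (c), let $(M,t)$ be a critical pair for $s$. Then $t\neq1$ by (C0), and $t$ has property (1) by Propositions \ref{connected} and \ref{disconnected}. The group $M\cap C_H^\circ(st)$ is the centraliser of the torus $Z^\circ(M)$ in $C_H^\circ(st)$. It is therefore a Levi subgroup of $C_H^\circ(st)$ and equals $C_M^\circ(st)$. If (2) failed, then $C_M^\circ(st)$ would be of type $A$ and would contain $C_M(st)^F$, contrary to (C2). So $t$ is conjugate in $C_H(s)^F$ to an element of $\mathcal{T}$. By Proposition \ref{descent}, $V_s(G)$ is spanned by $\hE(G^F,s)$ and the sets $\hE(G^F,st)$ with $t\in\mathcal{T}$. Taking dimensions gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blocks}]
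The space $V_s(G)$ is the direct sum of the spaces spanned by the Brauer characters of the individual blocks, and $\chi^\circ$ lies in the summand of the block containing $\chi$. By Theorem \ref{main}(c), the summand of $B$ is spanned by $c(B)$ functions. The simple modules of a block dominated by $B$ inflate to distinct simple modules of $B$.
\end{proof}

\end{document}
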